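# A direct proof that H_ω-perfect hypergraphs are C_ω-perfect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky and Kalai proved that a clique-friendly uniform hypergraph whose graph links are perfect is C_ω-perfect. We give a short, self-contained proof. It rests on one observation: recolouring along a graph link repairs every edge in that link and touches no other edge. The same argument gives their theorem that Berge and C_ω-perfect hypergraphs coincide, and an exact criterion for C_ω-perfection. We also derive their description of the doubly perfect H-perfect cocycles.

## 1. The theorem

Let G be a finite k-uniform hypergraph, with k ≥ 2. We write Y + a for Y ∪ {a} and F − a for F \ {a}.

A *clique* is a vertex set all of whose k-subsets are edges, and ω(G) is the largest size of a clique. The *link* lk(X) of a set X has vertex set V(G) \ X, and its edges are the sets F \ X, where F is an edge containing X. If |X| = k − 2, the link is a graph, and we call it a *graph link*.

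A *face* is a set of k − 1 vertices. A *t-colouring* of G gives each face one of t colours. It is *proper* if

**(P1)** every edge contains two faces of different colours.

Let |X| ≤ k − 2. A colouring c of G *restricts* to the colouring W ↦ c(X ∪ W) of lk(X). The restriction is proper exactly when

**(P2)** every edge containing X contains two faces of different colours that both contain X.

We call c *X-proper* if it satisfies both (P1) and (P2).

The following definitions are from [1]. The hypergraph G is:

- *clique friendly* if every set of k + 1 vertices that contains at least three edges is a clique;
- *H-perfect* if all its graph links are perfect graphs;
- *H_ω-perfect* if it is H-perfect and clique friendly;
- *C_ω-perfect* if every induced subhypergraph G′ has an X-proper (ω(G′) − k + 2)-colouring for each X ⊆ V(G′) with |X| ≤ k − 2.

A hypergraph with fewer than k − 1 vertices has nothing to colour, so we disregard such hypergraphs throughout. For all others, ω − k + 2 ≥ 1.

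**Theorem 1** (Chudnovsky–Kalai [1, 2.6]). *For every k ≥ 2, every H_ω-perfect k-uniform hypergraph is C_ω-perfect.*

### The previous proof

The only earlier proof I know is the one in [1]. It has three stages.

1. Cliques are lifted from links to G, by an induction that passes through hypergraphs of lower uniformity [1, 2.2–2.3].
2. An intermediate class, the Berge hypergraphs, is introduced, and its members are shown to be C_ω-perfect [1, 2.5]. For this the vertices are ordered, each graph link is cut down to a final segment of the order, and each face is coloured according to its initial segment. Then (P1) and (P2) are checked separately.
3. The construction and both checks are carried out again, to show that H_ω-perfect hypergraphs are Berge [1, 2.6].

### What is new

We replace stages 2 and 3 by a local repair operation that can never create a monochromatic edge. The proof needs no intermediate class, no vertex order and no truncated links. A single check gives both (P1) and (P2). We replace stage 1 by one exchange inside G.

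The idea of colouring G from colourings of its graph links is due to Chudnovsky and Kalai, as is the statement of Lemma B below. Their colouring rule is what one obtains by performing our repairs in decreasing lexicographic order. The new point is that any order gives a proper colouring, for a reason that takes one line.

Section 2 is the whole proof of Theorem 1 and uses no outside result. Sections 3 and 4 contain consequences.

## 2. The proof

**Lemma A.** *If every graph link of G is t-colourable and |X| ≤ k − 2, then G has an X-proper t-colouring.*

*Proof.* Start with any t-colouring of the faces. To *repair at* a (k − 2)-set Y, take a proper t-colouring of the graph lk(Y), and recolour each face Y + a with the colour of a. Afterwards, in every edge Y + a + b, the faces Y + a and Y + b have different colours. An edge that does not contain Y is untouched, because none of its faces contains Y.

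Repair once at every (k − 2)-set, leaving those that contain X until last. Given an edge F, let Y be the last subset of F at which we repair. The two faces of F containing Y end up with different colours. If X ⊆ F, then some (k − 2)-subset of F contains X, so Y contains X, and so do these two faces. ∎

**Lemma B.** *If G is clique friendly, |Y| = k − 2, and K is a clique of the graph lk(Y), then Y ∪ K is a clique of G.*

*Proof.* Suppose not, and choose a k-set F ⊆ Y ∪ K that is not an edge, with |F ∩ Y| as large as possible. Since K is a clique of lk(Y), the set F misses some y ∈ Y. Hence |F ∩ K| ≥ 3. By the choice of F, the set F − a + y is an edge for each a ∈ F ∩ K. So F + y contains three edges and is therefore a clique. Thus F is an edge, a contradiction. ∎

*Proof of Theorem 1.* Induced subhypergraphs inherit H_ω-perfection, so it suffices to colour G itself. By perfection and Lemma B, every graph link satisfies

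χ(lk(Y)) = ω(lk(Y)) ≤ ω(G) − k + 2.

Apply Lemma A with t = ω(G) − k + 2. ∎

## 3. An exact criterion

In [1], a hypergraph is called *Berge* if it satisfies the definition of C_ω-perfection for the sets X of size exactly k − 2. Let χ\*(G) be the largest chromatic number of a graph link of G, and let ω\*(G) be the largest clique number of a graph link of G.

**Theorem 2.** *The following are equivalent for a k-uniform hypergraph G.*

(a) *G is C_ω-perfect.*

(b) *G is Berge.*

(c) *Every induced subhypergraph G′ satisfies* χ\*(G′) ≤ ω(G′) − k + 2.

(d) *G is clique friendly, and every induced subhypergraph G′ satisfies* χ\*(G′) = ω\*(G′).

The equivalence of (a) and (b) is [1, 2.5], and the necessity of clique friendliness is [1, 2.1]. Criteria (c) and (d) are not stated there, although (c) is implicit in the proof of [1, 2.5]. Theorems 1 and 2 together contain all the implications collected in [1, 2.7].

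*Proof.* The implication (a) ⇒ (b) is trivial. For (b) ⇒ (c), restrict a Y-proper colouring to the graph lk(Y). The implication (c) ⇒ (a) is Lemma A.

Next, (c) implies that G is clique friendly. Suppose a (k + 1)-set U contains three distinct edges U − a, U − b and U − c. In G[U], the link of U \ {a, b, c} is a triangle. So (c) gives ω(G[U]) ≥ k + 1, and U is a clique.

Finally, every clique-friendly G′ satisfies

ω\*(G′) = ω(G′) − k + 2.

The inequality ≤ is Lemma B. For ≥, take the link of k − 2 vertices of a largest clique. Hence (c) and (d) are equivalent. ∎

Criterion (d) shows exactly how the two notions in Theorem 1 differ. In each induced subhypergraph, H_ω-perfection requires χ = ω for every graph link, whereas C_ω-perfection requires only that the two maxima agree.

**Remark.** In Theorem 1, the restriction to lk(X) can be prescribed to be *any* proper colouring d of lk(X) with the allowed colours. Take a proper colouring of G and repair once more, giving each face X ∪ W the colour d(W). The edges containing X are then not monochromatic, and all other edges are untouched.

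## 4. Doubly perfect cocycles

For completeness we derive the application of Theorem 1 given in [1, 3.2–3.4]. This section condenses the argument of [1] using Seidel switching [4]. Like the original, it relies on the following two theorems, and I do not claim to remove that dependence. Neither theorem was used above.

- A graph is perfect if and only if its complement is perfect (Lovász [3]).
- A graph is perfect if and only if it has no odd hole and no odd antihole (Chudnovsky, Robertson, Seymour and Thomas [2]). An *odd hole* is an induced odd cycle of length at least five, and an *odd antihole* is an induced subgraph whose complement is such a cycle.

A hypergraph is *doubly perfect* if it and its complement are both C_ω-perfect. For a graph Γ, the *cocycle* co(Γ) is the 3-uniform hypergraph whose edges are the triples spanning an odd number of edges of Γ.

A *pre-odd-hole* is a graph of even order at least six, consisting of a vertex v and an even number of disjoint nonempty induced paths P₁, …, P_m, indexed cyclically, such that:

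- the neighbours of v are the vertices of the even-indexed paths;
- there are no edges between distinct paths whose indices have the same parity;
- all edges between paths whose indices have opposite parity are present, except that the last vertex of each P_i is nonadjacent to the first vertex of P_{i+1}.

A graph Γ is *pure* if neither Γ nor its complement contains any of the following as an induced subgraph:

- a pre-odd-hole;
- an odd hole together with a vertex adjacent to all of it;
- an odd hole together with a vertex adjacent to none of it.

**Theorem 3** (Chudnovsky–Kalai). *The cocycle* co(Γ) *is H-perfect if and only if* Γ *is pure. In that case* co(Γ) *and its complement are H_ω-perfect, and* co(Γ) *is doubly perfect.*

*Proof.* Let e(xy) ∈ {0, 1} indicate adjacency in Γ. Adjacency in the link of a vertex v of co(Γ) is given by

e(xy) + e(vx) + e(vy) (mod 2).  (∗)

For a graph C and a set A ⊆ V(C), form C^A as follows: exchange edges and non-edges between A and V(C) \ A, and add a vertex v with neighbourhood A. By (∗), the link of v induces C on a set U exactly when Γ[U + v] = C^A, where A is the set of neighbours of v in U.

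Now let C be an odd cycle of length at least five. If A = V(C) or A = ∅, then C^A is C together with a vertex adjacent to all or none of it. Otherwise, cut C into maximal arcs lying alternately outside and inside A. Taking these arcs as P₁, …, P_m shows that C^A is a pre-odd-hole. Conversely, every pre-odd-hole arises in this way, from the cycle obtained by joining its paths end to end.

So some link has an odd hole exactly when Γ contains one of the three listed kinds of subgraph. By (∗), complementing Γ complements every link. Hence Γ is pure exactly when no link has an odd hole or odd antihole. By [2], this holds exactly when co(Γ) is H-perfect.

In a set of four vertices, each pair lies in two triples, so the set contains 0, 2 or 4 edges of co(Γ). Thus co(Γ) and its complement are both clique friendly. If co(Γ) is H-perfect, then so is its complement, by [3]. Theorem 1 now applies to both. ∎
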